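\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\dbar}{\overline\partial}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hr}{\hat\rho}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Boundary limits and constant Levi ranks]{Limits of the Bergman kernel and invariant metrics at boundaries with constant Levi ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leading terms of the Bergman kernel and of the Bergman and Kobayashi metrics at a point of constant Levi rank are determined under a barrier condition. They depend on the whole Levi leaf through the point. On smoothly bounded pseudoconvex domains in $\C^2$ the limits exist without a barrier. For the Kobayashi metric this fails in $\C^3$.
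\end{abstract}
\maketitle

\section{Introduction}

Fu \cite{Fu} found, up to multiplicative constants, the size of the Bergman kernel $K_\Om$, the Bergman metric $F^B_\Om$ and the Kobayashi metric $F^K_\Om$ near a boundary of constant Levi rank. Our purpose is to replace these estimates by limits.

Let $\Om\subset\subset\C^n$ be a pseudoconvex domain. Write $\delta$ for the distance to $b\Om$, $\rho$ for the signed distance (negative in $\Om$), $\nu$ for the outer unit normal and $H$ for the complex tangent bundle. Let $S$ be the set of points near which $b\Om$ is smooth and has constant Levi rank. It is foliated by complex manifolds tangent to the Levi null spaces \cite{Fr}. Fix $p\in S$. Let $Y$ be the leaf through $p$, with its manifold topology, let $l=\dim Y$, and let $r=n-l-1$ be the Levi rank. We do not assume that $Y$ is closed in $S$.

A \emph{barrier at $p$} is a function $\sigma\in C(\overline\Om)$, plurisubharmonic in $\Om$, with
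\[
\sigma\le0,\qquad \sigma=0\ \text{ on } b\Om\setminus S,\qquad \sigma(p)<0.
\]
A barrier always exists after localization. Indeed, if $B\ni p$ is a ball, or any bounded hyperconvex domain, with $B\cap b\Om\subset S$, then a continuous negative plurisubharmonic exhaustion of $B$ is a barrier for the component of $\Om\cap B$ adjacent to $p$.

If there is a barrier, then $Y$ is Stein (Lemma~\ref{lem:stein}). We can then choose holomorphic subbundles $N',N''$ of $Y\times\C^n$ with $TY\oplus N'=H|_Y$ and $H|_Y\oplus N''=Y\times\C^n$. For $q\in Y$, $v\in N'_q$, $w\in N''_q$ and $t>0$, put
\begin{equation}\label{eq:model}
E_t(q,v,w)=q+\sqrt t\,v+tw,\qquad \hr(q,v,w)=d\rho_q(w)+\tfrac12d^2\rho_q(v,v).
\end{equation}
The \emph{model} $\hO=\{\hr<0\}\subset N'\oplus N''$ is a family of Siegel domains over $Y$. Bergman kernels are pulled back as forms of top degree.

\begin{theorem}\label{th:main}
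Suppose that $\Om$ has a barrier at $p\in S$. Then, as $t\to0$,
\[
E_t^*K_\Om\to K_{\hO},\qquad E_t^*F^B_\Om\to F^B_{\hO},\qquad E_t^*F^K_\Om\to F^K_{\hO},
\]
locally uniformly on $\hO\times\hO$ for the kernel and on $T\hO$ for the metrics. In particular, $\delta(z)^{n-l+1}K_\Om(z,z)$ has a finite positive limit along the normal at $p$.
\end{theorem}

When $Y$ is simply connected the limit can be computed. We shall see that $Y$ then carries a function $\lambda>0$ such that $\lambda\de\rho$ is holomorphic, and a holomorphic $l$-form $\mu$ without zeros. Let $\Lambda$ be the product of the nonzero eigenvalues of the Levi form of $\rho$. Set
\[
\Theta=\frac{|\mu|}{\sqrt{\lambda^{r+2}\Lambda}},\qquad
\beta(q)=\Theta(q)\sup\Big\{|g(q)|^2;\ g\in\mathcal O(Y),\ \int_Y|g|^2\Theta\,dV_Y\le1\Big\}.
\]
Other choices of $\lambda$ and $\mu$ multiply $\Theta$ by $|e^h|^2$ with $h$ holomorphic, so they give the same $\beta$. We write $L_u(z,X)$ for the complex Hessian of $u$.

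\begin{theorem}\label{th:formula}
Suppose in addition that $Y$ is simply connected. As $z\to p$ nontangentially,
\[
\delta(z)^{r+2}K_\Om(z,z)\to\frac{(r+1)!}{4\pi^{r+1}}\,\Lambda(p)\beta(p)
\]
and, uniformly in $X\in\C^n$,
\[
F^B_\Om(z,X)^2=(1+o(1))\big[(r+2)L_{-\log\delta}(z,X)+L_{\log(\Lambda\beta)}(p,X_Y)\big],
\]
where $X_Y$ is the orthogonal projection of $X$ onto $T_pY$.
\end{theorem}

One would like to have limits with no barrier. The next two theorems show that this is possible for smoothly bounded domains in $\C^2$, and impossible in general. In $\C^2$ the case $r=1$ is classical, and every point of $S$ with $r=0$ lies on a complex curve in the boundary.

\begin{theorem}\label{th:two}
Let $\Om\subset\subset\C^2$ be a smoothly bounded pseudoconvex domain, and let $Y$ be a maximal connected complex curve in $b\Om$. Define $E_t$ and $\hO$ by \eqref{eq:model} with $N'=0$. Then $E_t^*K_\Om$, $E_t^*F^B_\Om$ and $E_t^*F^K_\Om$ converge locally uniformly, the last to $F^K_{\hO}$. In particular, $\delta^2K_\Om$ has a finite positive limit along the normal at each point of $Y$.
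\end{theorem}

\begin{theorem}\label{th:examples}
\emph{(1)} For every $r\ge0$ and $l\ge1$ there are $\Om$ and $p\in S$ such that none of the three rescaled quantities has a limit along the normal at $p$.

\emph{(2)} There is a smoothly bounded pseudoconvex domain $\Om\subset\subset\C^3$, Levi-flat near a boundary point $p$, such that $tF^K_\Om(p-t\nu,\nu)$ has no limit as $t\to0$.
\end{theorem}

Two points are left open. Theorem~\ref{th:two} does not identify the limit of the Bergman kernel. We also do not know whether the Bergman kernel and metric need a barrier on smoothly bounded domains when $n\ge3$.

For $l=0$ one has $\beta=1$, and the limits are those of H\"ormander \cite{H65}, Diederich \cite{Di} and Graham \cite{Gr}. Boas, Straube and Yu \cite{BSY} treated h-extendible points, and Shimogai \cite{Sh} treats decoupled points with exponentially flat directions. For $l>0$ the closest results are those of Fu and of Nikolov and Thomas \cite{NT}. The latter give two-sided estimates under weaker smoothness, and they find the exact normal term of the Kobayashi metric at Levi-flat points of convex domains. By Theorem~\ref{th:examples}(2), convexity there cannot be replaced by pseudoconvexity. As we recall it, the question of a limit at points of constant rank goes back to H\"ormander \cite{H04}, but we have not confirmed this attribution.

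Our proofs use the scaling method. Dilation transversal to a complex curve in the boundary was used by Barrett \cite{Ba} on worm domains. The Donnelly--Fefferman estimate \cite{DF} was applied to the stability of Bergman kernels by Chen and Fu \cite{CF}, among others. The main step for Theorem~\ref{th:main} is to show, using Fu's theorem, that paths of bounded invariant length cannot escape from the model. For Theorem~\ref{th:two} we instead compare two sequences of scales, by means of weak limits taken along all measurable surfaces in the boundary. This is in the spirit of profile decompositions \cite{Ge}.

Section~\ref{sec:prelim} collects the estimates we need, and Section~\ref{sec:model} studies the model. Theorems~\ref{th:main}--\ref{th:examples} are proved, in order, in Sections~\ref{sec:main}--\ref{sec:examples}. The symbols $\lesssim$ and $\approx$ indicate inequalities up to constants independent of the point, the vector and $t$.

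\section{Preliminaries}\label{sec:prelim}

On a complex manifold the Bergman kernel is formed from square-integrable holomorphic forms of top degree. Along an exhaustion by relatively compact domains, the diagonal kernels and the Kobayashi metrics decrease to those of the manifold. The Kobayashi metric is upper semicontinuous \cite{Ro}.

\begin{theorem}[Fu \cite{Fu}]\label{th:fu}
Near each point of $S$ of Levi rank $r$, we have $K_\Om(z,z)\approx\delta^{-r-2}$ and
\[
F^B_\Om(z,X)^2\approx F^K_\Om(z,X)^2\approx\frac{|L_\delta(z,X)|}{\delta}+\frac{|\langle\de\delta,X\rangle|^2}{\delta^2}+|X|^2.
\]
\end{theorem}

Let $\Sigma$ be a compact set of smooth boundary points. Pseudoconvexity at the nearest boundary point gives $L_\delta(z,X)\le C_0(|\langle\de\delta,X\rangle||X|+\delta|X|^2)$ near $\Sigma$. Hence, for large $C$, the function $\varphi=-\log\delta+C|z|^2$ satisfies
\begin{equation}\label{eq:phi}
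L_\varphi(z,X)\ge\frac{|L_\delta(z,X)|}{\delta}+\frac{|\langle\de\delta,X\rangle|^2}{2\delta^2}+|X|^2
\end{equation}
near $\Sigma$. Consequently $-e^{-\eta\varphi}$ is plurisubharmonic there for small $\eta>0$. If $\Sigma\subset S$, then also $L_\varphi\approx(F^B_\Om)^2$ near $\Sigma$.

We use the Donnelly--Fefferman estimate in the form given in \cite{Bl}. Suppose that $D$ is pseudoconvex, that $-e^{-\psi}$ is plurisubharmonic on $D$, and that $\alpha$ is a $\dbar$-closed $(0,1)$-form in $L^2_{\rm loc}$ with $i\bar\alpha\wedge\alpha\le h\,i\de\dbar\psi$, where $h\ge0$ is locally bounded. Then $\dbar u=\alpha$ has a solution with $\int|u|^2\le C\int h$, where $C$ is absolute. Taking $\alpha=f\dbar\chi$ gives the following.

\begin{lemma}\label{lem:cut}
Let $D,\psi$ be as above. Let $\chi\in C(D)\cap W^{1,2}_{\rm loc}(D)$ satisfy $0\le\chi\le1$ and $i\de\chi\wedge\dbar\chi\le\kappa^2i\de\dbar\psi$. If $f$ is holomorphic and square-integrable on a neighborhood in $D$ of $\operatorname{supp}\chi$, then there is $g\in A^2(D)$ with $\|g-\chi f\|\le C\kappa\|f\|$.
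\end{lemma}

\section{Levi foliations and the model domain}\label{sec:model}

The first lemma is known; compare \cite{SS}.

\begin{lemma}\label{lem:normal}
Near each point of $S$ there is a smooth $\lambda>0$ such that $\de(\lambda\rho)$ is holomorphic along every leaf. In particular, $H|_Y$ is a holomorphic subbundle of $Y\times\C^n$.
\end{lemma}

\begin{proof}
The restriction $\theta$ of $i\de\rho$ to $b\Om$ is a real form with kernel $H$. If $V$ is a real vector field tangent to the leaves, then $\iota_Vd\theta$ vanishes on $H$, so the flow of $V$ preserves $H$. Thus some positive multiple $\lambda\theta$ is pulled back from the local leaf space. It follows that $\de\dbar(\lambda\rho)(V,\cdot)$ vanishes on $T(b\Om)$. The same holds for $JV$, so it vanishes on $\C^n$. This is the assertion.
\end{proof}

Let $\sigma$ be a barrier at $p$. Translating small pieces of $Y$ into $\Om$ shows that $\sigma|_Y$ is plurisubharmonic. By the maximum principle, $\sigma<0$ on $Y$ and on $\Om$. Put
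\[
\Om_\eps=\Om\cap\{\sigma<-\eps\},\qquad \Sigma_\eps=b\Om\cap\{\sigma\le-\eps\}.
\]
Then $\Om_\eps$ is pseudoconvex and $\Sigma_\eps$ is a compact subset of $S$.

\begin{lemma}\label{lem:stein}
The paths in $Y\cap\Sigma_\eps$ with a given origin and Euclidean length at most $R$ remain in a compact subset of $Y$. Moreover, $Y$ is Stein.
\end{lemma}

\begin{proof}
Cover $\Sigma_\eps$ by finitely many small foliation boxes in $\{\sigma<-\eps/2\}$. For some $c>0$, every intrinsic ball of radius $2c$ centered in $Y\cap\Sigma_\eps$ is relatively compact in a plaque. If the set reached with length $R$ is relatively compact, cover it by finitely many $c$-balls centered in it. The doubled balls cover the set reached with length $R+c$. The first claim follows by induction.

Let $Y_\eps$ be the component of $Y\cap\{\sigma<-\eps\}$ containing $p$, and let $d$ be the path distance from $p$ in $Y_{\eps/2}$. Take a partition of unity $\chi_\alpha$ near $\Sigma_\eps$ subordinate to the boxes. On each plaque of the $\alpha$-th box that meets $Y_\eps$, let $d_\alpha$ be the constant $\inf d$. The differences $d_\alpha-d$ are bounded. So $\tilde d=\sum\chi_\alpha d_\alpha$ has bounded complex Hessian on $Y_\eps$, and $\tilde d-d$ is bounded. By the first claim, $\tilde d+C|z|^2-1/(\sigma+\eps)$ is a continuous strictly plurisubharmonic exhaustion of $Y_\eps$ for large $C$. Hence $Y_\eps$ is Stein \cite{Na}.

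For $\eps'<\eps$, the set $Y_\eps$ is a component of a plurisubharmonic sublevel set in $Y_{\eps'}$, and so is Runge in $Y_{\eps'}$. The increasing union $Y$ is therefore Stein.
\end{proof}

Cartan's Theorem B now provides $N'$ and $N''$. The map $E_1$ is injective on the zero section and has invertible differential there. It is thus an embedding near each compact part of that section. By Taylor's formula,
\begin{equation}\label{eq:taylor}
t^{-1}\rho\circ E_t\to\hr,\qquad t^{-1-r/2}\det E_t'(q,v,w)\to\det E_1'(q,0,0)
\end{equation}
in $C^\infty_{\rm loc}$. So $E_t$ embeds any $G\subset\subset\hO$ into $\Om$ when $t$ is small.

If $z\to p$ nontangentially, then $E_1^{-1}(z)=(p,0,0)+O(\delta(z))$. Hence $z=E_{\delta(z)}(x)$, where $x$ stays in a compact subset of $\hO$ and its base point tends to $p$. If $z$ moves along the normal, then $x$ converges.

\begin{proposition}\label{prop:confine}
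Let $x_0\in\hO$ lie over $\{\sigma<-\eps\}$ and let $R>0$. There is an open set $G\subset\subset\hO$ such that, for small $t$, every path in $\Om_\eps$ that starts at $E_t(x_0)$ and has $F^B_\Om$-length at most $R$ lies in $E_t(G)$.
\end{proposition}

\begin{proof}
Choose $\varphi$ as in \eqref{eq:phi} for $\Sigma_{\eps/4}$, and $c>0$ such that $(F^B_\Om)^2\ge2c^2L_\varphi$ near that set. By \eqref{eq:taylor}, $\varphi\circ E_t+\log t$ tends to $\hat\varphi=-\log(-\hr)+C|q|^2$ in $C^\infty_{\rm loc}$. Over $\Sigma_{\eps/4}$ we have
\begin{equation}\label{eq:hat}
L_{\hat\varphi}\ge\frac{|\de\hr|^2}{2\hr^2}+|dq|^2,\qquad L_{\hat\varphi}\ge\frac{L_{\hr}}{|\hr|}.
\end{equation}
In local holomorphic frames, $\hr=2\Re(a(q)w)+Q_q(v)$. Here $a\ne0$, and the real quadratic form $Q_q$ has positive definite Hermitian part. Put $M=1+|w|+|v|^2$. Suppose that $q$ stays in a compact subset of $Y\cap\Sigma_{\eps/4}$, that $|\hr|\lesssim1$, and that $L_{\hat\varphi}\le1$ on a vector $(\dot q,\dot v,\dot w)$. Then \eqref{eq:hat} gives
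\[
|\dot q|\lesssim1,\qquad|\dot w|\lesssim M+|v||\dot v|,\qquad|\dot v|^2\lesssim M+|v||\dot v|+|\dot w|.
\]
Therefore $|\dot v|\lesssim\sqrt M$ and $|\dot w|\lesssim M$. This shows that $L_{\hat\varphi}$ is positive definite and that $|\dot M|\lesssim M$.

Let $G$ be the open set of endpoints of paths from $x_0$ that lie over $\{\sigma<-\eps/2\}$ and have $L_{\hat\varphi}$-length less than $R/c+1$. By \eqref{eq:hat} and Lemma~\ref{lem:stein}, along these paths $\log|\hr|$ is bounded and $q$ stays in a compact subset of $Y$. Gronwall's inequality then bounds $M$. Thus $G\subset\subset\hO$.

For small $t$, the map $E_t$ is an embedding near $\overline G$, and on $\overline G$ we have $E_t^*(F^B_\Om)^2\ge c^2L_{\hat\varphi}$ and $|\sigma\circ E_t-\sigma(q)|<\eps/4$. Suppose that a path as in the statement leaves $E_t(G)$. Up to its first exit it lifts to a path in $\overline G$ that lies over $\{\sigma<-\eps/2\}$ and has length at most $R/c$. The endpoint of the lift then belongs to $G$, a contradiction.
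\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection*{The Bergman kernel and metric}
For $G\subset\subset\hO$ and small $t$ we have $E_t^*K_\Om\le K_G$ on the diagonal. Hence the kernels $E_t^*K_\Om$ form a normal family, and
\begin{equation}\label{eq:upper}
\limsup_{t\to0}E_t^*K_\Om(x,x)\le K_{\hO}(x,x).
\end{equation}

For the opposite inequality, fix $x_0\in\hO$, a coordinate ball $G_0\subset\subset\hO$ about it, and a holomorphic $n$-form $f$ on $\hO$ of norm one. Let $\eps$ be so small that $\overline{G_0}$ lies over $\{\sigma<-2\sqrt\eps\}$. Choose $\varphi$ for $\Sigma_\eps$, and let $\omega$ be the K\"ahler form of $F^B_\Om$. On $\Om_\eps$, with constants depending on $\eps$,
\begin{equation}\label{eq:global}
i\de\varphi\wedge\dbar\varphi\lesssim\omega\lesssim i\de\dbar\varphi,\qquad F^B_\Om\approx F^K_\Om.
\end{equation}
Near $\Sigma_\eps$ this was shown in Section~\ref{sec:prelim}. The rest of $\Om_\eps$ is relatively compact in $\Om$, and there it suffices that $-\log\delta$ is plurisubharmonic and locally Lipschitz. In particular $-e^{-\eta\varphi}$ is plurisubharmonic on $\Om_\eps$ for some $\eta>0$.

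Let $d_t$ be the $\omega$-path distance in $\Om_\eps$ from $E_t(x_0)$, infinite on the other components. Put $\chi=\min\{1,(2-2d_t/R)_+\}$. By Proposition~\ref{prop:confine}, $\operatorname{supp}\chi\subset E_t(G)$ for a fixed $G\subset\subset\hO$ and all small $t$. On $E_t(G)$ the form $f_t=(E_t)_*f$ has norm at most one. Lemma~\ref{lem:cut} with $\psi=\eta\varphi$ gives $g_t\in A^2(\Om_\eps)$ with $\|g_t-\chi f_t\|\le C_\eps/R$.

Next apply the lemma to $g_t$ on $\Om$, with $\psi=-\log(-\sigma)$. As cutoff take a smooth function $\chi'$ of $\psi$ that equals $1$ where $\sigma\le-\sqrt\eps$, equals $0$ where $\sigma\ge-2\eps$, and has slope $O(1/|\log\eps|)$. We obtain $h_t\in A^2(\Om)$ with
\[
\|h_t-\chi'\chi f_t\|\le\gamma:=\frac{C_\eps}R+\frac{C(1+C_\eps/R)}{|\log\eps|}.
\]
Since $E_t^*\omega$ is bounded on $G_0$, we have $\chi=\chi'=1$ on $E_t(G_0)$ for large $R$ and small $t$. Thus $\|h_t\|\le1+\gamma$ and $|E_t^*h_t-f|(x_0)\le C_{G_0}\gamma$. Let $t\to0$, then $R\to\infty$, then $\eps\to0$, and take the supremum over $f$. With \eqref{eq:upper}, this proves convergence on the diagonal.

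The manifold $\hO$ is connected, so a limit of the normal family is determined by its diagonal. Hence $E_t^*K_\Om\to K_{\hO}$ in $C^\infty_{\rm loc}$. The limit is positive on the diagonal by Theorem~\ref{th:fu} and \eqref{eq:taylor}. Applying $\de\dbar\log$ gives the convergence of the Bergman metrics. Their limit is positive definite, because it locally dominates a multiple of $L_{\hat\varphi}$.

\subsection*{The Kobayashi metric}
Let $t_j\to0$ and $(x_j,X_j)\to(x_0,X)$ in $T\hO$, and put $k_j=E_{t_j}^*F^K_\Om(x_j,X_j)$. We must show that $k_j\to F^K_{\hO}(x_0,X)$. For $x_0\in G\subset\subset\hO$ we eventually have $k_j\le F^K_G(x_j,X_j)$. Upper semicontinuity and exhaustion give $\limsup k_j\le F^K_{\hO}(x_0,X)$.

For the converse we may assume $X\ne0$. Let $f_j\colon\D\to\Om$ be holomorphic with $f_j(0)=E_{t_j}(x_j)$ and $f_j'(0)=\lambda_j\,dE_{t_j}X_j$, where $\lambda_j>0$. After passing to a subsequence, $f_j\to f\colon\D\to\overline\Om$. The subharmonic function $\sigma\circ f\le0$ is negative at $0$, hence everywhere. So for $s<1$ there is $\eps>0$ with $f_j(s\D)\subset\Om_\eps$ for large $j$.

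By \eqref{eq:global}, the images of the radii of $s\D$ have bounded Bergman length. Join $E_{t_j}(x_0)$ to $f_j(0)$ by a short path. Proposition~\ref{prop:confine} then gives $f_j=E_{t_j}\circ g_j$ on $s\D$, with $g_j(s\D)\subset G\subset\subset\hO$. Since $Y$ is Stein, a subsequence of $g_j$ converges to a map $s\D\to\hO$. Along it, $F^K_{\hO}(x_0,X)\le\liminf(s\lambda_j)^{-1}$. Taking nearly extremal discs and letting $s\to1$ finishes the proof of Theorem~\ref{th:main}. \qed

\section{Simply connected leaves}\label{sec:formula}

We prove Theorem~\ref{th:formula} by turning $\hO$ into a family of tubes. On $Y$ the function $\lambda$ of Lemma~\ref{lem:normal} is locally unique up to a constant factor, so it can be chosen globally. For $u,v\in N'_q$ put
\[
A(u,v)=\lambda\sum\rho_{j\bar k}u_j\bar v_k,\qquad B(u,v)=\lambda\sum\rho_{jk}u_jv_k.
\]
The form $A$ is positive definite. With the holomorphic function $\zeta=\lambda\langle\de\rho,w\rangle$, we have $\lambda\hr=2\Re\zeta+A(v,v)+\Re B(v,v)$.

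Call a local holomorphic section $v$ of $N'$ a \emph{Jacobi field} if the covector $A(\cdot,v)+B(\cdot,v)$ on $N'$ is holomorphic.

\begin{lemma}\label{lem:jacobi}
Each vector of $N'$ extends to a unique Jacobi field on $Y$. For two Jacobi fields $u,v$, the function $\Im A(u,v)$ is constant.
\end{lemma}

\begin{proof}
The function $2i\Im A(u,v)=(A+B)(u,v)-(A+B)(v,u)$ is holomorphic and imaginary, hence locally constant.

Given $v_0\in N'_q$, take a smooth family $\gamma_s$ of holomorphic parametrizations of plaques whose variation $\dot\gamma$ at $s=0$ equals $v_0$ at $q$. The holomorphic function $\lambda\langle\de\rho,\dot\gamma\rangle$ is imaginary and vanishes at $q$. So $\dot\gamma$ is a section of $H$. Composing $\gamma_s$ with the flow of a holomorphic vector field removes its $TY$-component. By Lemma~\ref{lem:normal}, $\de(\lambda\rho)\circ\gamma_s$ is holomorphic for each $s$. Differentiating in $s$ shows that $\dot\gamma$ is a Jacobi field.

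Thus $N'$ has a real frame of Jacobi fields near $q$. Since $\Im A$ is nondegenerate, a Jacobi field that vanishes at $q$ vanishes near $q$. The Jacobi fields therefore form a local system, which is trivial because $Y$ is simply connected.
\end{proof}

Let $e_1,\dots,e_r$ be Jacobi fields that are $A$-orthonormal at $p$, and let $e_j'$ be the Jacobi field equal to $ie_j$ at $p$. The matrix $\mathsf A=(A(e_j,e_k))$ is everywhere real and positive definite. So the $e_j$ form a holomorphic frame, and $e_j'=\sum_kZ_{kj}e_k$ with $Z$ holomorphic. The identities $\Im A(e_j',e_k)=\delta_{jk}$ give
\begin{equation}\label{eq:period}
\mathsf A^{-1}=\Im Z.
\end{equation}
The matrix $\mathsf C=((A+B)(e_j,e_k))$ is holomorphic. Write $v=\sum\xi_je_j$, $y=\Im\xi$ and $\eta=\zeta+\frac12\xi^T\mathsf C\xi$. Then $(q,\xi,\eta)$ identifies $N'\oplus N''$ with $Y\times\C^{r+1}$, and
\[
\lambda\hr=2\big(\Re\eta+y^T\mathsf A(q)y\big).
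\]

Define $\mu$ by requiring $\mu\wedge d\xi_1\wedge\dots\wedge d\xi_r\wedge d\eta=E_1^*(dz_1\wedge\dots\wedge dz_n)$ along the zero section. Let $\Delta$ be the Euclidean Gram determinant of the $e_j$ in $H/TY$. Then $\det\mathsf A=\lambda^r\Lambda\Delta$. Since $|\de\rho|=1/2$, we also have $|\mu|^2=4\Delta/\lambda^2$. Hence
\begin{equation}\label{eq:det}
\det\mathsf A=\tfrac14\lambda^{r+2}\Lambda|\mu|^2,\qquad|\mu|^2(\det\mathsf A)^{-1/2}=2\Theta.
\end{equation}

Write holomorphic $n$-forms on $\hO$ as $g\,\mu\wedge d\xi\wedge d\eta$. By the Paley--Wiener theorem for tubes, the square-integrable ones are given by
\[
g=\int_{\R^r\times\R_+}\tilde g(q,s,\tau)e^{is\cdot\xi+\tau\eta}\,ds\,d\tau,\qquad
\|g\|^2=(2\pi)^{r+1}\iint|\tilde g|^2m|\mu|^2\,dV_Y\,ds\,d\tau.
\]
Here $\tilde g$ is holomorphic in $q$, and
\[
m=\int_{x+y^T\mathsf Ay<0}e^{2\tau x-2s\cdot y}\,dx\,dy
=\frac1{2\tau}\Big(\frac\pi{2\tau}\Big)^{r/2}\frac{\exp(s^T\mathsf A^{-1}s/2\tau)}{\sqrt{\det\mathsf A}}.
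\]
By \eqref{eq:period}, the exponential is the squared modulus of a holomorphic function on $Y$ without zeros. By \eqref{eq:det}, the diagonal Bergman kernel of $Y$ for the measure $m|\mu|^2dV_Y$ is therefore $\beta/(m|\mu|^2)$ for every $(s,\tau)$. Integrating first in $s$ and then in $\tau$, we find on the diagonal
\begin{align*}
K_{\hO}&=\frac{\beta}{(2\pi)^{r+1}|\mu|^2}\int\frac{e^{2\tau\Re\eta-2s\cdot y}}m\,ds\,d\tau\\
&=\frac{\beta\det\mathsf A}{\pi^{r+1}|\mu|^2}\int_0^\infty\tau^{r+1}e^{\tau\lambda\hr}\,d\tau
=\frac{(r+1)!}{4\pi^{r+1}}\,\frac{\Lambda\beta}{|\hr|^{r+2}}.
\end{align*}
The first formula of Theorem~\ref{th:formula} now follows from Theorem~\ref{th:main} and \eqref{eq:taylor}. For the second, pull back $(F^B_\Om)^2$ and the bracket by $E_{\delta(z)}$. Each differs by $o(1)$ from the positive definite form $L_{\log K_{\hO}}$, at points that stay in a compact subset of $\hO$. \qed

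\section{Smoothly bounded domains in $\C^2$}\label{sec:two}

This section proves Theorem~\ref{th:two}. In coordinates with $\rho_w\ne0$, a nonconstant holomorphic germ $(z,w)$ into $b\Om$ satisfies $dw=-(\rho_z/\rho_w)\,dz$. Uniqueness for this equation along rays in the $z$-plane shows that the image is a holomorphic graph, and that only one such graph passes through a given point. So $Y$ is an injectively immersed open Riemann surface, and is Stein. The upper bounds of Section~\ref{sec:main}, and the normality of $E_t^*K_\Om$, did not use a barrier.

\subsection*{The Kobayashi metric}
Take $f_j\to f$ as in Section~\ref{sec:main}. The maximum principle for $-e^{-\eta\varphi}$ gives $f(\D)\subset b\Om$, so $f$ maps into $Y$. Trivialize $N''$. On $s\D$, $s<1$, we can write $f_j=E_1(q_j,w_j)$ with $(q_j,w_j)\to(f,0)$ uniformly.

We have $\rho\circ E_1=2\Re(a(q)w)+O(|w|^2)$ with $a\ne0$. Hence $a(q_j)w_j$ omits $[0,\infty)$ for large $j$. It follows that $\Im\log w_j$ has bounded oscillation on $s\D$, so $w_j/w_j(0)$ is locally bounded. A subsequence of $(q_j,w_j/t_j)$ therefore converges to a map $g$ with $\hr\circ g\le0$ and $g(0)=x_0$.

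The function $-|\hr\circ g|^\eta e^{-\eta C|f|^2}$ is subharmonic, being the limit of $-t_j^{-\eta}e^{-\eta\varphi\circ f_j}$. It is negative at $0$, so $g$ maps into $\hO$. We conclude as in Section~\ref{sec:main}.

\subsection*{Profiles}
Use coordinates $(q,\delta)\mapsto q-\delta\nu(q)$ on a collar of $b\Om$, and let $T=J\nu$ on $b\Om$. A \emph{box} is a chart $(x,\theta)\in\R^2\times\R$ on $b\Om$ in which $T=\de_\theta$. In a box write $dV=h\,dx\,d\theta\,d\delta$. A \emph{graph} is a relatively compact subset $\{(x,\theta(x));\ x\in B\}$ of a box, with $B$ and $\theta(\cdot)$ Borel. We give it the measure $d\mathfrak m=h(x,\theta(x),0)\,dx$. Changes of box have the local form $(x'(x),\theta+c(x))$, so $\mathfrak m$ is well defined on each countable union $\Gamma$ of graphs.

Let $\HH=\{(s,y);\ y>0\}$. Let $\mathcal H$ be the nonseparable Hilbert space of functions on $b\Om\times\HH$ that are carried by some $\Gamma\times\HH$ and are square-integrable for $d\mathfrak m\,ds\,dy$. Put
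\[
R_tu(q,s,y)=t\,u(e^{tsT}q,ty).
\]
Let $t_j\to0$ and let $u_j$ be bounded in $L^2$. We call $\hat u\in\mathcal H$ the \emph{profile} of $u_j$ if $R_{t_j}u_j\to\hat u$ weakly in $L^2(\Gamma\times Q)$ for every graph $\Gamma$ and every compact $Q\subset\HH$.

\begin{lemma}\label{lem:profile}
Some subsequence has a profile, and $\|\hat u\|\le\limsup\|u_j\|$.
\end{lemma}

\begin{proof}
We may assume that $|u_j|^2dV$ converges weakly to a measure $\varpi$ on $\overline\Om$. Choose a countable union $\Gamma_0$ of graphs with $\varpi(\Gamma_0)$ maximal. For any graph $\Gamma$, the map $(q,s,y)\mapsto(e^{tsT}q,ty)$ is injective on $\Gamma\times Q$ for small $t$, with Jacobian $t^2(1+o(1))$. So $R_{t_j}u_j$ is bounded there, and a diagonal argument gives a weak limit $\hat u$ on the graphs that make up $\Gamma_0$.

If $\Gamma$ is compact, the same change of variables gives
\[
\limsup\int_{\Gamma\times Q}|R_{t_j}u_j|^2\le\varpi(\Gamma).
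\]
By Lusin's theorem, each graph is, up to an $\mathfrak m$-null set, a countable disjoint union of compact graphs. Hence $\|\hat u\|^2\le\varpi(\Gamma_0)$. By maximality, the weak limit is zero on graphs disjoint from $\Gamma_0$. Splitting an arbitrary graph into countably many pieces shows that $\hat u$, extended by zero, is the profile.
\end{proof}

For $c\in C(\overline\Om)$ the profile of $cu_j$ is $c|_{b\Om}\hat u$. If $\delta\nabla u_j$ is bounded in $L^2$, then $\delta\de_\theta u_j$ and $\delta\de_\delta u_j$ have the profiles $y\de_s\hat u$ and $y\de_y\hat u$. We call $u_j$ \emph{tame} if $u_j$, $\delta\nabla u_j$ and $Xu_j$ are bounded in $L^2$ of the collar, for every smooth field $X$ that is complex tangent to the level sets of $\delta$.

\subsection*{Derivatives of profiles}
Fix a box. In this subsection we omit the density $h$ from all norms, and $\mathcal H$ is formed over $\R^3$. The complex tangent planes are spanned by $X_k=\de_{x_k}+A_k(x,\theta,\delta)\de_\theta$, $k=1,2$. Extend $A_k$ with compact support in $\R^4$. The operator $D_k=X_k+\frac12\de_\theta A_k$ generates a unitary group $V_\tau$ on $L^2(\R^3\times\R_+)$. We suppress $k$ in the notation for groups.

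On $\R^3\times\HH$ consider, for $t\ge0$, the vector field
\[
X_k|_{\delta=0}+B_t\de_s,\qquad B_t=\frac{A_k(x,\theta+ts,ty)-A_k(x,\theta,0)}t.
\]
It is smooth in $t$, and $B_0$ is linear in $(s,y)$. Its flow covers the flow $\Phi_\tau$ of $X_k|_{\delta=0}$, which preserves graphs and their measure $dx$. Composition with the flow, times the square root of its Jacobian in $s$, defines a unitary group $U^t_\tau$ on $\mathcal H$. We have $R_tV_\tau=U^t_\tau R_t$ for $t>0$.

The group $U^0_\tau$ is not strongly continuous. Let $\widehat D_k$ be its skew-adjoint generator on the closed subspace of vectors with continuous orbits. By the spectral theorem, $\psi$ is in the domain of $\widehat D_k$ if and only if $\|U^0_\tau\psi-\psi\|=O(|\tau|)$. Let $\mathcal D$ be the intersection of the two domains.

For $\psi\in\mathcal H$ put $m_\psi(q)=\|\psi(q,\cdot)\|_{L^2(\HH)}$ and $\Gamma(\psi)=\{m_\psi>0\}$. We say that $\psi$ has \emph{multiplicity at most $d$} if $\Gamma(\psi)$ has at most $d$ points over almost every $x$. In that case
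\[
I_t\psi(x,\theta,\delta)=\frac1t\sum_{(x,\theta')\in\Gamma(\psi)}\psi\Big(x,\theta',\frac{\theta-\theta'}t,\frac\delta t\Big)
\]
satisfies $\|I_t\psi\|\le\sqrt d\,\|\psi\|$ and $V_\tau I_t\psi=I_tU_\tau^t\psi$. On one graph, $I_t$ is the adjoint of $R_t$. Summing over graphs gives
\begin{equation}\label{eq:pair}
\langle u_j,I_{t_j}\psi\rangle\to\langle\hat u,\psi\rangle.
\end{equation}
Let $\mathcal T$ consist of the $\psi\in\mathcal D$ that have bounded multiplicity, have compact support in $\text{box}\times\HH$, and satisfy $\de_s\psi\in\mathcal H$. The point of this class is that it does not depend on a sequence of scales.

\begin{lemma}\label{lem:test}
\emph{(1)} If $\psi\in\mathcal D$, then $\widehat D_k\psi$ is carried by $\Gamma(\psi)\times\HH$.

\emph{(2)} If $\psi\in\mathcal T$, then $D_kI_t\psi=I_t\widehat D_k\psi+O(t)$ in $L^2$.

\emph{(3)} Let $\hat u$ be the profile of a tame sequence supported in a fixed compact part of the collar over the box. Then $\hat u\in\mathcal D$, and $\hat u$ is a weak limit, for the graph norm, of elements of $\mathcal T$ carried by $\Gamma(\hat u)\times\HH$. The closed span of $\mathcal T$ contains $L^2(\Gamma(\hat u)\times\HH)$.
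\end{lemma}

\begin{proof}
(1) We have $\|m_\psi\circ\Phi_\tau-m_\psi\|=O(|\tau|)$, so the orbit of $m_\psi$ is differentiable at $0$. On $\{m_\psi=0\}$ its left and right difference quotients have opposite signs. Hence the norm of $m_\psi\circ\Phi_\tau$ on that set is $o(|\tau|)$. This is also the norm of $U_\tau^0\psi-\psi$ over that set.

(2) The flows defining $U^t_\tau$ and $U^0_\tau$ differ only in the variable $s$, by $O(t|\tau|)$ in $C^1$ on compact sets. Since $\de_s\psi\in\mathcal H$, we get $\|U^t_\tau\psi-U^0_\tau\psi\|=O(t|\tau|)$. Thus
\[
\tau^{-1}(V_\tau-1)I_t\psi=I_t\big[\tau^{-1}(U^0_\tau-1)\psi\big]+O(t).
\]
The difference quotients have bounded multiplicity, and so does $\widehat D_k\psi$ by (1). We may therefore let $\tau\to0$.

(3) For fixed $\tau$ we have $U^t_{-\tau}\to U^0_{-\tau}$ strongly as $t\to0$, and these operators cover the same map of $\R^3$. So the profile of $V_\tau u_j$ is $U_\tau^0\hat u$. Lemma~\ref{lem:profile} gives $\|U^0_\tau\hat u-\hat u\|\le|\tau|\sup\|D_ku_j\|$, that is, $\hat u\in\mathcal D$.

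Take $\kappa\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\kappa_R=\kappa(s/R)\kappa(y/R)\kappa(1/(Ry))$. Since $B_0\de_s\kappa_R$ is uniformly bounded, the functions $\psi=\kappa_R\hat u$ are bounded in the graph norm. They tend to $\hat u$ and satisfy $\de_s\psi\in\mathcal H$.

To bound the multiplicity, let $M(x)^2=\sum_\theta m_\psi(x,\theta)^2$ and put
\[
\psi_\eps=(1-\eps M/m_\psi)_+\,\psi.
\]
This has multiplicity at most $\eps^{-2}$ and tends to $\psi$ as $\eps\to0$. The map $\psi\mapsto\psi_\eps$ commutes with $U^0_\tau$. It is also $2$-Lipschitz. Indeed, $(1-c/\|v\|)_+v$ is $1$-Lipschitz in $v$ and in $c$, and raising the threshold from $\eps M$ to $\eps M'$ changes at most $\eps^{-2}$ terms, each by at most $\eps(M'-M)$. Hence the $\psi_\eps$ belong to $\mathcal T$ and are bounded in the graph norm. This gives the weak approximation.

Finally, form $m$ and $M$ from $\hat u$ itself. The same argument shows that $c(q)(m-\eps M)_+\,g(s,y)\in\mathcal T$ for all $c\in C_c^\infty(\R^3)$ and $g\in C_c^\infty(\HH)$. The functions $c$ are dense in $L^2$ of the finite Borel measure $(m-\eps M)_+^2d\mathfrak m$. Letting $\eps\to0$ proves the last assertion.
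\end{proof}

\subsection*{The Bergman kernel and metric}
Let $\chi$ be a smooth compactly supported $(2,0)$-form on $\hO$. Let $\chi_t$ be the coefficient of $(E_t)_*\chi$, and let $f_t$ be its Bergman projection on $\Om$. It suffices to prove that $\langle f_t,\chi_t\rangle=\|f_t\|^2$ converges. By polarization, the normal family $E_t^*K_\Om$ then has only one limit. That limit is positive on the diagonal, since $K_\Om\gtrsim\delta^{-2}$ \cite{OT}, so the Bergman metrics converge too.

The maps $(q,s,y)\mapsto E_t^{-1}(e^{tsT}q,ty)$ converge in $C^1_{\rm loc}$ to a diffeomorphism $Y\times\HH\to\hO$. Since $T$ is transversal to $Y$, compact subsets of $Y$ are finite unions of graphs. It follows that $\chi_t$ has the same profile $\hat\chi$ along all sequences, and that $\langle u_j,\chi_{t_j}\rangle\to\langle\hat u,\hat\chi\rangle$ whenever $u_j$ has a profile. By \eqref{eq:taylor}, complex tangent fields and the fields $\delta\nabla$ have locally bounded pullbacks under $E_t$. So $\chi_t$ is tame.

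Write $\chi_t-f_t=\dbar^*\alpha_t$ with $\dbar\alpha_t=0$. On the collar write $\alpha_t=a_t\bar\omega_1+\delta b_t\bar\omega_2$, where $\omega_1,\omega_2$ is an orthonormal $(1,0)$-coframe and $\omega_2$ is a constant multiple of $\de\rho$. On a smoothly bounded pseudoconvex domain in $\C^2$, the quantity $\|\dbar\alpha\|+\|\dbar^*\alpha\|$ controls the $L^2$ norms of $\alpha$, of $\delta\nabla\alpha$ and of all complex tangential derivatives of $\alpha$. It also controls the $W^{1,2}$ norm of the normal component, which vanishes on $b\Om$. (This is the maximal estimate \cite{De}, together with the basic estimates in \cite[Chapter~2]{Str}.) Thus $a_t$ is tame and $\delta b_t$ is bounded in $W^{1,2}$. By Hardy's inequality, $b_t$ is bounded in $L^2$.

Take two sequences $t_j,t_j'\to0$. Pass to subsequences along which all the bounded families above have profiles, and mark those along $t_j'$ by a prime. Put $F=\Gamma(\hat a)\cup\Gamma(\hat a')\cup\Gamma(\hat\chi)$. We claim that
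\begin{equation}\label{eq:orth}
\langle\hat f',1_F(\hat\chi-\hat f)\rangle_{\mathcal H}=0.
\end{equation}
Here $\hat\chi-\hat f$ is the profile of $\vartheta\alpha_{t_j}$, where $\vartheta$ is the formal adjoint of $\dbar$. We treat the two components of $\alpha_{t_j}$ separately.

The $(1,0)$-field dual to $\omega_2$ is a constant multiple of $\de_\delta+i\de_\theta$, plus $\delta$ times a smooth field. So the profile of $\vartheta(\delta b_{t_j}\bar\omega_2)$ is a constant multiple of $(\de_y+i\de_s)(y\hat b)$. Since $f_t$ is holomorphic, $\delta\nabla f_t$ is bounded in $L^2$, and in the same way $(\de_y-i\de_s)\hat f'=0$. Integrate by parts on a fiber $\{q\}\times\HH$ with the cutoffs $\kappa_R$, noting that $y\nabla\kappa_R$ is bounded and tends to zero pointwise. This shows that the normal component contributes zero on almost every fiber.

For the tangential component, use a partition of unity to replace $a_{t_j}$ by a tame sequence $u_j$ supported over one box. There $\vartheta(u\bar\omega_1)=\mathcal Pu$, where $\mathcal P=c_1D_1+c_2D_2+c_0$ has smooth coefficients. Put $\widehat{\mathcal P}=c_1\widehat D_1+c_2\widehat D_2+c_0$, with the coefficients taken at $\delta=0$. Let $g_k$ be the profile of $D_ku_j$. For $\psi\in\mathcal T$, \eqref{eq:pair} and Lemma~\ref{lem:test} give, in the inner products without $h$,
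\[
\langle g_k,\psi\rangle=-\lim\langle u_j,D_kI_{t_j}\psi\rangle=-\langle\hat u,\widehat D_k\psi\rangle=\langle\widehat D_k\hat u,\psi\rangle.
\]
Part (3) of the lemma, applied to cutoffs of $\hat a$, $\hat a'$ and $\hat\chi$, shows that $g_k=\widehat D_k\hat u$ over $F$. By part (1), $\widehat D_k\hat u=0$ off $F$. Hence $1_F$ times the profile of $\mathcal Pu_j$ equals $\widehat{\mathcal P}\hat u$.

Now test at the other scales. The function $I_{t_j'}\psi$ has compact support in $\Om$, so $\langle f_{t_j'},\mathcal PI_{t_j'}\psi\rangle_{L^2(\Om)}=0$. By part (2) and \eqref{eq:pair}, $\langle\hat f',\widehat{\mathcal P}\psi\rangle_{\mathcal H}=0$ for all $\psi\in\mathcal T$. By part (3) the same holds for $\psi=\hat u$. This proves \eqref{eq:orth}.

By \eqref{eq:orth} and the same identity with the two sequences exchanged,
\[
\lim\|f_{t_j'}\|^2=\langle\hat f',\hat\chi\rangle=\langle\hat f',1_F\hat f\rangle,\qquad
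\lim\|f_{t_j}\|^2=\langle\hat f,\hat\chi\rangle=\langle\hat f,1_F\hat f'\rangle.
\]
These numbers are real and conjugate to each other, hence equal. So $\|f_t\|^2$ has a single limit point, and Theorem~\ref{th:two} follows. \qed

\section{Domains on which the limits do not exist}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{th:examples}(1)]
The function $g(w)=(1-w_1)^i$ is bounded and holomorphic on the unit ball of $\C^{r+1}$. Let
\[
\Om=\{(w,z)\in\C^{r+1}\times\C^l;\ |w|<1,\ |e^{g(w)}z|<1\},\qquad p=(1,0,\dots,0).
\]
Near $p$ the boundary is $\{|w|=1\}$, of Levi rank $r$. The map $(w,e^gz)$ takes $\Om$ biholomorphically onto a product of balls. At $p-t\nu$ we therefore have $t^{r+2}K_\Om=(c+o(1))e^{2l\cos\log t}$ with $c>0$. Both metrics, evaluated on $\de/\de z_1$, are constant multiples of $e^{\cos\log t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}(2)]
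We attach infinitely many cuspidal discs to a flat piece of boundary, and make each of them useful at one scale only.

Put $u(\zeta)=1+6\Re\zeta+\frac1{20}\log|\zeta|$, so that $u>1/4$ on $|\zeta|=1/12$. Let $\theta$ be smooth, convex and nondecreasing, with $\theta(x)=0$ for $x\le-1/4$ and $\theta(x)=x$ for $x\ge1/4$. Define $\psi=\theta(u)$ for $|\zeta|\le1/12$ and $\psi=u$ elsewhere. Then $\psi$ is smooth and subharmonic, vanishes on some disc $|\zeta|\le2s_0$, and satisfies
\begin{equation}\label{eq:psi}
\psi<2\Re(1+3\zeta)\quad\text{on }\overline\D.
\end{equation}

Let $\gamma_j(\zeta)=(\zeta^2,\zeta^3/j)$ for $j=1,2,\dots,\infty$. Let $B\subset\C^2$ be the closed ball of radius $s_0^2$ about $0$, and put $E=B\cup\bigcup_j\gamma_j(\overline\D)$. This compact set is polynomially convex. Indeed, the plurisubharmonic function
\[
v=\log|z_2|+\sum_{j<\infty}2^{-j}\log|j^2z_2^2-z_1^3|
\]
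equals $-\infty$ exactly on the curves $\gamma_j(\C)$. A point outside $E$ is separated from $E$ by $|z_1|$ if it lies on one of these curves, and by $|z|^2+\eps v$ with $\eps$ small otherwise. Hence there is a smooth plurisubharmonic exhaustion $\Phi_0\ge0$ of $\C^2$ that vanishes exactly on $E$ and is strictly plurisubharmonic off $E$ \cite[Section~1.3]{Sto}. After scaling, $1$ is a regular value of $\Phi_0$.

For finite $j$, the compact set $C_j=\gamma_j(\overline\D\cap\operatorname{supp}\psi)$ has positive distance from $B$, from $\{z_1=0\}$ and from the union of the other discs. Let $g_j$ be $\psi(jz_2/z_1)$ times a cutoff that equals $1$ near $C_j$ and is supported in $\{\Phi_0<1/2\}$, away from those sets. Then $g_j$ is plurisubharmonic near $E$, $g_j\circ\gamma_j=\psi$ on $\overline\D$, and $E\cap\operatorname{supp}g_j\subset C_j$.

Take $\eps_j\downarrow0$ so small that $2^{-j-1}\Phi_0+\eps_jg_j$ is plurisubharmonic and $\eps_j\|g_j\|_{C^j}\le2^{-j-2}$. For $k\le\infty$ put $\Phi_k=\Phi_0+\sum_{j\le k}\eps_jg_j$. This function is smooth, plurisubharmonic, and strictly plurisubharmonic off $E$. Let $\Om^k$ be the component of $\{|w|^2+\Phi_k(z)<1\}$ that contains the origin. It is smoothly bounded and pseudoconvex, and it is Levi-flat near $p=(1,0,0)$. Write $G_k(t)=2tF^K_{\Om^k}(p-t\nu,\nu)$.

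By \eqref{eq:psi}, the disc $\zeta\mapsto(1-\eps_j(1+3\zeta),\gamma_j(\zeta))$ lies in $\Om^\infty$ for large $j$. Its derivative at $0$ is $-3\eps_j\nu$. Thus
\begin{equation}\label{eq:small}
G_\infty(\eps_j)\le2/3.
\end{equation}

We next show that $\liminf_{t\to0}G_k(t)\ge1$ for finite $k$. Let $(w_i,z_i)$ be discs in $\Om^k$ whose centers tend to $p$, and suppose that they converge to $(w,z)$. The maximum principle gives $|w|^2+\Phi_k(z)\equiv1$. Both terms are subharmonic, so $w\equiv1$ and $\Phi_k\circ z\equiv0$. Strict plurisubharmonicity and $z(0)=0$ force $z(\D)\subset E$.

The set $z(\D)$ misses $C_j$ for each $j\le k$. Otherwise, near a point mapped into $C_j$, we would have $z=\gamma_j\circ\kappa$ with $\kappa$ holomorphic and open, and $\psi\circ\kappa=0$. This contradicts the definition of $C_j$. Hence $\Phi_k=\Phi_0\ge0$ near $z(\D)$. So $|w_i|<1$ on $s\D$ for each $s<1$ and large $i$, and the Schwarz lemma gives the claim.

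Now choose the $\eps_j$ inductively. Given $\eps_1,\dots,\eps_k$, pick $t_k<1/k$ with $G_k(t_k)>0.9$. This inequality persists for the domain $\{|w|^2+\Phi_k<1+\tau\}$ if $\tau>0$ is small. Indeed, by the maximum principle, a limit as $\tau\to0$ of discs centered at $p-t_k\nu$ lies in $\Om^k$. Require the later $\eps_j$ to be so small that $\sum_{j>k}\eps_j|g_j|<\tau$. Then $G_\infty(t_k)>0.9$ for all $k$. By \eqref{eq:small}, $G_\infty$ has no limit at $0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} D. Barrett, \emph{Behavior of the Bergman projection on the Diederich--Forn\ae ss worm}, Acta Math. 168 (1992), 1--10.
\bibitem{Bl} Z. B\l ocki, \emph{The Bergman metric and the pluricomplex Green function}, Trans. Amer. Math. Soc. 357 (2005), 2613--2625.
\bibitem{BSY} H. Boas, E. Straube and J. Yu, \emph{Boundary limits of the Bergman kernel and metric}, Michigan Math. J. 42 (1995), 449--461.
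\bibitem{CF} B.-Y. Chen and S. Fu, \emph{Stability of the Bergman kernel on a tower of coverings}, J. Differential Geom. 104 (2016), 371--398.
\bibitem{De} M. Derridj, \emph{R\'egularit\'e pour $\dbar$ dans quelques domaines faiblement pseudo-convexes}, J. Differential Geom. 13 (1978), 559--576.
\bibitem{Di} K. Diederich, \emph{Das Randverhalten der Bergmanschen Kernfunktion und Metrik in streng pseudo-konvexen Gebieten}, Math. Ann. 187 (1970), 9--36.
\bibitem{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. 118 (1983), 593--618.
\bibitem{Fr} M. Freeman, \emph{Local complex foliation of real submanifolds}, Math. Ann. 209 (1974), 1--30.
\bibitem{Fu} S. Fu, \emph{Estimates of invariant metrics on pseudoconvex domains near boundaries with constant Levi ranks}, arXiv:1203.1872.
\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.
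\bibitem{Gr} I. Graham, \emph{Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\C^n$ with smooth boundary}, Trans. Amer. Math. Soc. 207 (1975), 219--240.
\bibitem{H65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. 113 (1965), 89--152.
\bibitem{H04} L. H\"ormander, \emph{The null space of the $\dbar$-Neumann operator}, Ann. Inst. Fourier 54 (2004), 1305--1369.
\bibitem{Na} R. Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. 146 (1962), 195--216.
\bibitem{NT} N. Nikolov and P. J. Thomas, \emph{A characterization of domains in $\C^n$ with locally Levi-flat boundaries}, arXiv:1111.3024.
\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.
\bibitem{Ro} H. Royden, \emph{Remarks on the Kobayashi metric}, Lecture Notes in Math. 185, Springer, 1971, 125--137.
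\bibitem{Sh} R. Shimogai, \emph{Boundary limits of the Bergman kernel and metric on generally decoupled domains of infinite type}, arXiv:2611.23976.
\bibitem{Sto} E. L. Stout, \emph{Polynomial Convexity}, Birkh\"auser, 2007.
\bibitem{Str} E. Straube, \emph{Lectures on the $L^2$-Sobolev Theory of the $\dbar$-Neumann Problem}, European Mathematical Society, 2010.
\bibitem{SS} E. Straube and M. Sucheston, \emph{Levi foliations in pseudoconvex boundaries and vector fields that commute approximately with $\dbar$}, Trans. Amer. Math. Soc. 355 (2003), 143--154.
\end{thebibliography}
\end{document}
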